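\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJH}{\mathcal{JH}}
\newcommand{\tC}{\tilde C}
\newcommand{\tT}{\tilde T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sQ}{\mathsf Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{All pseudoreflections and smooth quotients of Prym varieties}
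\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\ge5$ we determine the Prym varieties in $\cA_{g-1}$ that admit a pseudoreflection, with no assumption on its origin. They form two irreducible families. The larger one comes from tetragonal curves with four double fibres and has dimension $2g-1$ for $g\ge6$, two more than the locus where the pseudoreflection is of geometric origin. We also list, in each genus $g\ge5$, exactly which groups of polarized automorphisms act on a Prym variety with smooth quotient. The largest is $S_3\times S_4$, in genus $7$, and for $g\ge10$ there are seven nontrivial groups.
\end{abstract}

\maketitle

\section{Introduction}

Auffarth, Lahoz and Naranjo \cite{ALN} studied the pseudoreflections of Prym varieties that are \emph{of geometric origin}, that is, induced by an automorphism of the double cover. Their main theorem describes the Prym varieties with such a pseudoreflection, for $g\ge5$, as three irreducible families of dimensions $2g-4$, $2g-3$ and $2g-3$. Shatsila \cite{Sha} then showed that these pseudoreflections have order $2$. He also showed that a nontrivial group of automorphisms of the cover, acting faithfully on the Prym variety with smooth quotient, is $\bZ/2\bZ$ or, only when $g\le7$, $(\bZ/2\bZ)^2$. Examples with two pseudoreflections appear in \cite{ALN} and \cite{BO}.

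By Torelli's theorem, every polarized automorphism of a Jacobian comes from the curve, up to sign. For Prym varieties, being of geometric origin is a real restriction, and our aim is to remove it.

Let $C$ be a smooth complex projective curve of genus $g$, let $\pi:\tC\to C$ be the connected \'etale double cover given by $\eta\in JC[2]$, and let $(P,\Xi)$ be its Prym variety. A \emph{pseudoreflection} is an element of $\Aut(P,\Xi)$ whose fixed locus has codimension $1$.

\medskip
\textbf{Question:} When does $(P,\Xi)$ have a pseudoreflection, and for which subgroups $G\le\Aut(P,\Xi)$ is $P/G$ smooth?
\medskip

We answer both parts for all $g\ge5$. Let $\cP_g:\cR_g\to\cA_{g-1}$ be the Prym map, and let $\cJH_n$ be the locus of hyperelliptic Jacobians of dimension $n$. Consider the covers $f:C\to\bP^1$ of degree $4$ with monodromy group $S_4$ that have four fibres $2\Gamma_1,\dots,2\Gamma_4$, with $\Gamma_j$ reduced, and are simply branched elsewhere. Let $\cT_g\subset\cR_g$ be the closure of the set of pairs
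\[
\bigl(C,\ \cO_C(\Gamma_1+\Gamma_2-\Gamma_3-\Gamma_4)\bigr).
\]

\begin{theorem}\label{main}
For $g\ge5$, the locus of Prym varieties in $\cA_{g-1}$ with a pseudoreflection has exactly two irreducible components:
\begin{enumerate}
\item $\cA_1\times\cJH_{g-2}$, of dimension $2g-4$;
\item $\cP_g(\cT_g)$, of dimension $2g-1$ if $g\ge6$ and of dimension $7$ if $g=5$.
\end{enumerate}
They are disjoint for $g\ge6$. Every pseudoreflection has order $2$, except for those acting on the elliptic factor in \textup{(1)}, which can have order $2$, $3$, $4$ or $6$.
\end{theorem}

Comparing dimensions with \cite{ALN}, we see that for $g\ge6$ a general member of $\cP_g(\cT_g)$ has no pseudoreflection of geometric origin, however it is presented as the Prym variety of a smooth cover.

To list the groups, we write $\sA_k$ for $S_{k+1}$ acting on $\{x\in E^{k+1}:\sum x_j=0\}$, where $E$ is an elliptic curve. We write $\sQ$ for the reflection group $G(4,2,2)$, of order $16$, acting on a certain abelian surface. A \emph{type} is a product of these symbols; see Subsection~\ref{smooth} for the precise meaning. Its \emph{subtypes} are itself and the types obtained by repeatedly replacing $\sQ$ by $\sA_1$, or $\sA_k$ by $\sA_l\sA_{k-1-l}$, omitting $\sA_0$.

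\begin{theorem}\label{groups}
Let $g\ge5$ and let $G\le\Aut(P,\Xi)$ be nontrivial. Then $P/G$ is smooth if and only if one of the following holds.
\begin{enumerate}
\item $G$ acts with a type that is a subtype of an entry in row $g$ of this table:
\[
\begin{array}{cl}
\toprule
g&\text{maximal types}\\
\midrule
5&\sA_3,\quad \sA_1\sA_2,\quad \sQ\\
6&\sA_4,\quad \sA_2\sQ\\
7&\sA_2\sA_3,\quad \sA_2^2,\quad \sA_1\sQ\\
8&\sA_1^2\sA_2,\quad \sQ\\
9&\sA_1^4,\quad \sA_2,\quad \sQ\\
\ge10&\sA_1^2,\quad \sA_2,\quad \sQ\\
\bottomrule
\end{array}
\]
\item $C$ is hyperelliptic, $P=E\times JC_2$ with $E$ elliptic, and $G=\mu_m\times G'$. Here $\mu_m\le\Aut(E)$ has order $m\in\{2,3,4,6\}$, and either $G'$ is trivial, or $g=5$ and $G'$ acts on $JC_2$ with type $\sA_1$ or $\sA_2$.
\end{enumerate}
Every possibility occurs in every genus for which it is listed, those in \textup{(1)} with $C$ not hyperelliptic.
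\end{theorem}

In particular $|G|\le144$, with equality only for $S_3\times S_4$ in genus $7$. For each $g\ge10$ the groups are $\bZ/m\bZ$ with $m=2,3,4,6$, $(\bZ/2\bZ)^2$, $S_3$ and $G(4,2,2)$. Both theorems concern smooth covers; we do not treat the boundary of the Prym locus.

The method is to replace a pseudoreflection by the elliptic curve that it moves. The Abel--Prym map turns this curve into a pencil of degree $2$ or $4$ on $C$ (Section~\ref{pencils}). Theorem~\ref{main} is proved in Section~\ref{families} and Theorem~\ref{groups} in Section~\ref{list}.

\section{Preliminaries}

\subsection{Prym varieties}
Let $\iota$ be the involution of $\pi$. The theta divisor of $J\tC$ induces $2\Xi$ on $P$, and $\dim P=g-1$. If $C$ is hyperelliptic, then $\eta$ splits the branch locus into two even sets. These define double covers $C_1,C_2$ of $\bP^1$, and $P=JC_1\times JC_2$ as polarized varieties \cite[\S7]{Mum}. Every pair of such curves with $g(C_1)+g(C_2)=g-1$ arises.

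Let $\cR_{h,4}$ be the space of double covers of a curve $T$ of genus $h$ branched along a reduced divisor $R\in|L^2|$, with $\deg L=2$. The codifferential of the Prym map $\cP_{h,4}$ on this space is the multiplication map
\begin{equation}\label{codiff}
\operatorname{Sym}^2H^0(T,\omega_T\otimes L)\longrightarrow H^0(T,\omega_T^2\otimes L^2);
\end{equation}
see \cite{LO11}.

We use two consequences of the Castelnuovo--Severi inequality \cite[Theorem~3.5]{Acc}. A bielliptic curve of genus at least $4$ is not hyperelliptic. On a bielliptic curve of genus at least $6$, every map of degree $4$ to $\bP^1$ factors through the bielliptic map.

Let $\phi:X\to E$ and $\phi':X\to E'$ be maps of degree $m$ from a curve to elliptic curves, with $(\phi,\phi')$ birational onto its image. The image has self-intersection $2(m^2-\deg\phi'_*\phi^*)$, so adjunction gives
\begin{equation}\label{adj}
g(X)-1\le m^2-\deg(\phi'_*\phi^*).
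\end{equation}

\subsection{Pseudoreflections}
Let $(A,\Xi)$ be a principally polarized abelian variety. For an abelian subvariety $Y$, let $K(Y)$ be the kernel of the induced polarization, $\chi(Y)=|K(Y)|^{1/2}$, and $Y^\perp$ the complementary subvariety. Then $Y\cap Y^\perp=K(Y)=K(Y^\perp)$ \cite[\S12.1]{BL}. The dual of a homomorphism $u$ of principally polarized varieties is denoted by $u^\dagger$.

The \emph{degree} of an elliptic curve $u:E\hookrightarrow A$ is $\Xi\cdot E=u^\dagger u$. We call $E$ a \emph{root} if its degree is $2$. The \emph{axis} of a pseudoreflection $\sigma$ is the elliptic curve $(1-\sigma)A$. The next lemma is implicit in \cite[Lemma~3.6]{ALA22}.

\begin{lemma}\label{axis}
The axes of pseudoreflections are exactly the elliptic curves $E$ of degree $1$ or $2$. In degree $1$ we have $A=E\times E^\perp$, and $\sigma$ is any nontrivial automorphism of the first factor. In degree $2$, $\sigma$ is the involution $\sigma_E=1-uu^\dagger$.
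\end{lemma}

\begin{proof}
Let $d$ be the degree of the axis $E$ of $\sigma$. Then $\sigma$ is the identity on $E^\perp$, and acts on $E$ by a root of unity $\zeta\ne1$ that fixes $E\cap E^\perp=E[d]$. Hence $d^2\le|1-\zeta|^2\le4$, and $d=2$ forces $\zeta=-1$. Conversely, if $u^\dagger u=2$, then $1-uu^\dagger$ is a self-adjoint involution, so it preserves $\Xi$.
\end{proof}

For $n\ge2$, the varieties containing a root form an irreducible closed subvariety $\cN_n\subset\cA_n$ of dimension $1+\binom n2$ \cite[\S9]{Deb}.

For distinct roots $u:E\hookrightarrow A$ and $u':E'\hookrightarrow A$ we put $a(E,E')=\deg(u'^\dagger u)$. This equals $4\cos^2\theta$, where $\theta$ is the angle between the tangent lines. So $a=0,1,2,3$ according as $\sigma_E\sigma_{E'}$ has order $2,3,4,6$, and $a=0$ means that the roots are orthogonal.

\subsection{Smooth quotients}\label{smooth}
A \emph{block} is one of the following polarized abelian varieties, with the group generated by the reflections in the indicated roots.
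\begin{itemize}
\item[$\sA_k$:] The variety $E\otimes A_k=\{x\in E^{k+1}:\sum x_j=0\}$, polarized from $E^{k+1}$. The roots are the axes of the transpositions, the group is $S_{k+1}$, and $K\cong E[k+1]$.
\item[$\sQ$:] The surface $\bC^2/\Lambda$, where $\Lambda=\{(x,y)\in\bZ[i]^2:x\equiv y\bmod 1+i\}$, polarized by $|x|^2+|y|^2$. The six roots are $x=0$, $y=0$ and $y=i^kx$, the group is $G(4,2,2)$, and $K\cong(\bZ/2\bZ)^2$.
\end{itemize}
A group $G\le\Aut(A,\Xi)$ \emph{acts with a given type} if $A$ has an abelian subvariety $Y$ that is the polarized product of the corresponding blocks, and $G$ is generated by the reflections in their roots. By Lemma~\ref{axis}, any such $Y$ determines such a $G$. If a type occurs on $A$, then so do its subtypes.

We need the following classification, from \cite[Theorems~1.1 and 1.3, Proposition~2.9]{ALA20} and \cite[Theorem~1.1]{ALAQ}. Let $Y$ be the complement of the identity component of $A^G$. Then $A/G$ is smooth if and only if $(Y,G)$ is a direct product of pairs of the following kinds, polarizations being ignored:
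\begin{itemize}
\item[(a)] $E^k$ with $\mu_m^k\rtimes S_k$, where $m\ge2$;
\item[(b)] $\sA_k$;
\item[(c)] $\sQ$.
\end{itemize}
In \cite{ALAQ}, case (c) is written in the basis $(1+i,0),(-i,1)$ of $\Lambda$.

\begin{proposition}\label{types}
Suppose that $G\neq1$ contains no pseudoreflection with axis of degree $1$. Then $A/G$ is smooth if and only if $G$ acts with some type. In that case, for every prime $p$,
\begin{equation}\label{rank}
\dim Y+\#\{\text{blocks for which $p$ divides }|K|\}\le\dim A.
\end{equation}
\end{proposition}

\begin{proof}
If $G$ acts with some type, the classification shows that $A/G$ is smooth. Conversely, the factors of $Y$ are orthogonal, since they give distinct irreducible representations of $G$. On each factor the invariant polarization is unique up to a scalar, and the scalar is fixed by the condition that the axes have degree $2$. In case (a), Lemma~\ref{axis} gives $m=2$. Moreover $k=1$, since otherwise a coordinate axis and an antidiagonal would have different degrees. So this factor is $\sA_1$. Finally, \eqref{rank} holds because $K(Y)$ embeds in $Y^\perp$.
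\end{proof}

\begin{rem}
In \cite[Lemma~3.6(4)]{ALA22}, case (c) is excluded for principally polarized varieties on the ground that the group moves $K=\ker(1+i)$. However, the generators listed there are congruent to the identity modulo $1+i$, so they fix $K$. Lemma~\ref{blocks}(2) below realizes case (c) on Jacobians of genus $3$. For this reason we work directly from \cite{ALA20,ALAQ}.
\end{rem}

\begin{lemma}\label{chain}
Let $A$ be indecomposable, and let $k<\dim A$ with $k+1$ prime. Let $E_1,\dots,E_k$ be roots with $a(E_j,E_{j+1})=1$ and all other pairs orthogonal. Then $\sum E_j$ is a block $\sA_k$.
\end{lemma}

\begin{proof}
Identify the $E_j$ by the isomorphisms $-u_{j+1}^\dagger u_j$. The sum map $E^k\to A$ pulls $\Xi$ back to the Cartan matrix of $A_k$, that is, to the polarization of $E\otimes A_k$. Hence the order of its kernel times $\chi(\sum E_j)$ is $k+1$. Since $A$ is indecomposable, $\chi(\sum E_j)\ne1$, so the kernel is trivial.
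\end{proof}

\section{Elliptic curves in Prym varieties}\label{pencils}

\begin{proposition}\label{maps}
The elliptic curves of degree $d$ in $P$ are exactly the images $\phi^*E$, where $\phi:\tC\to E$ has degree $2d$, satisfies $\phi\iota=-\phi$, and has $\phi^*$ injective. For two such curves, with inclusions $u,u'$ in $P$, we have $\phi'_*\phi^*=2u'^\dagger u$.
\end{proposition}

\begin{proof}
The inclusion $j:P\to J\tC$ satisfies $j^\dagger j=2$ and $jj^\dagger=1-\iota$. The classes $[x-\iota x]$ lie in a translate of $P$ that is stable under $-1$, and which therefore contains a $2$-torsion point $c$. The Abel--Prym map $\psi(x)=[x-\iota x]-c$ satisfies $\psi\iota=-\psi$ and $\psi_*=j^\dagger$.

Given $u:E\hookrightarrow P$, put $\phi=u^\dagger\psi$. Then $\phi\iota=-\phi$ and $\phi^*=ju$. Conversely, if $\phi\iota=-\phi$, then $\phi^*$ takes values in $P$, so $\phi^*=ju$ for some $u$. In both cases $\phi'_*\phi^*=u'^\dagger j^\dagger ju=2u'^\dagger u$. Taking $\phi'=\phi$ gives $\deg\phi=2u^\dagger u$.
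\end{proof}

The map $\phi$ descends to a map of degree $2d$,
\[
f_E:C\longrightarrow E/\pm1=\bP^1,
\]
and $\tC$ is the normalization of $C\times_{\bP^1}E$. Let $B$ be the set of four branch points of $E\to\bP^1$. Since $\pi$ is \'etale, every ramification index of $f_E$ over $B$ is even. If the fibres over $B$ are $2\Gamma_1,\dots,2\Gamma_4$, then $\eta=\cO_C(\Gamma_1+\Gamma_2-\Gamma_3-\Gamma_4)$.

\section{The two families}\label{families}

From now on $g\ge5$. By Lemma~\ref{axis}, we have to consider the degrees $d=1$ and $d=2$.

\subsection{The case $d=1$}
Here $f_E$ has degree $2$. So $C$ is hyperelliptic and $P=E\times JC_2$. We obtain the family $\cA_1\times\cJH_{g-2}$, which is irreducible of dimension $2g-4$.

\begin{lemma}\label{hyp}
Let $C$ be hyperelliptic, so that $P=JC_1\times JC_2$. Every elliptic curve $E\subset P$ of degree at most $2$ lies in one factor $JC_j$. If its degree is $1$, then $E=JC_j$. If its degree is $2$, then $C_j$ is bielliptic of genus $2$ or $3$.
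\end{lemma}

\begin{proof}
The degree of $E$ is the sum of the degrees of the pullbacks to $E$ of the two theta divisors. Jacobians are indecomposable, so a summand can equal $1$ only if the corresponding factor is elliptic. As $\dim P\ge4$, this cannot happen for both factors. This proves the first two claims. A root of $JC_j$ gives a double cover $C_j\to E$, and the last claim follows from the Castelnuovo--Severi inequality.
\end{proof}

\subsection{The case $d=2$}
Let $\cH_g$ be the Hurwitz space, modulo $\operatorname{PGL}_2$, of the covers $f$ used to define $\cT_g$. Such a cover has a set $B$ of four special branch points and a set $\Delta$ of $2g-2$ simple ones. Hence $\cH_g$ has pure dimension $2g-1$. Let $E$ be the double cover of $\bP^1$ branched at $B$.

The monodromy of $f$ and of $E$ gives a homomorphism
\[
(\varepsilon,\rho):\pi_1\bigl(\bP^1\setminus(B\cup\Delta)\bigr)\longrightarrow W:=\{\pm1\}\times S_4.
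\]
It is onto because $\varepsilon$ is neither trivial nor the sign of $\rho$. So the normalization $\tC$ of $C\times_{\bP^1}E$ is a connected \'etale double cover of $C$, and $\phi:\tC\to E$ has monodromy group $S_4$.

\begin{proposition}\label{dense}
The Prym variety of $(C,\eta)$ contains a root if and only if $(C,\eta)\in\cT_g$.
\end{proposition}

\begin{proof}
For $f\in\cH_g$ the map $\phi$ does not factor through a nontrivial isogeny. So $\phi^*$ is injective, and $\phi^*E$ is a root by Proposition~\ref{maps}. Since $\cN_{g-1}$ is closed, every member of $\cT_g$ has a root.

Conversely, let $E$ be a root. In local coordinates, $f=f_E$ is $z\mapsto z^e$ near each ramification point, with $e\in\{2,4\}$ over $B$. Over $B$, keep $z^2$ and replace $z^4$ by $(z^2-s)^2$. At the other ramification points, replace $z^e$ by $z^e+sz+\lambda s$, with a different constant $\lambda$ at each point. Regluing gives a holomorphic family of covers $f_s:C_s\to\bP^1$ with $f_0=f$ and with even fibres over $B$. For small $s\ne0$, the cover $f_s$ has the ramification required in $\cH_g$. The covers $\tC_s\to C_s$ and the maps $\phi_s:\tC_s\to E$ deform with it, so $\tC_s$ is connected and $\phi_s^*$ is injective.

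It remains to check that $f_s$ has monodromy group $S_4$. This group is transitive and contains a transposition. If it is not $S_4$, then $f_s$ factors through a double cover $F\to\bP^1$. A transposition cannot exchange two blocks of size $2$, so $F$ is branched only over $B$. If $F$ is branched at all four points, then $F=E$ and $\tC_s$ is disconnected. If it is branched at two, then the normalization of $F\times_{\bP^1}E$ is an \'etale double cover of $E$ through which $\phi_s$ factors. Both cases are impossible.
\end{proof}

To study $\cH_g$ we use a ramified form of the trigonal construction of Recillas; compare \cite{Don,LO19}. The irreducibility statement below is also a case of Kanev's theorem on covers with Weyl group monodromy \cite{Kan}.

\begin{proposition}\label{trigonal}
Put $h=g-3$. The space $\cH_g$ parametrizes the towers $\tT\to T\to\bP^1$, where $T\to\bP^1$ is a simply branched connected triple cover of genus $h$, and $\tT\to T$ is a double cover branched at four points lying in distinct unramified fibres. Under this correspondence, $B$ is the image of the four points, and $P$ is isogenous to $E\times P(\tT,T)$. Moreover, $\cH_g$ is irreducible.
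\end{proposition}

\begin{proof}
Identify $S_4$ with the group of signed $3\times3$ permutation matrices having an even number of minus signs. Then $W$ is the group of all signed permutation matrices. The local monodromy at a point of $B$ changes the sign of one basis vector. At a point of $\Delta$ it is a reflection $e_k\leftrightarrow\pm e_l$. The actions of $W$ on the six vectors $\pm e_k$ and on the three axes therefore define a tower as stated, with $2g(T)-2=-6+2g-2$.

Conversely, such a tower has local monodromies of these two kinds. Its monodromy group maps onto $S_3$ and contains a single sign change, so it is $W$. Projecting to $S_4$ recovers $f$.

Let $U=\mathbb Q^3$ be the tautological representation of $W$. The anti-invariant part of the permutation representation on a fibre of $\tC\to\bP^1$ is $\varepsilon\oplus U$. For $\tT\to\bP^1$ it is $U$. Taking the first cohomology of $\bP^1$ with coefficients in the direct images of these local systems gives the isogeny.

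The Hurwitz space of simply branched triple covers is connected, by the theorem of Clebsch. Fix $T\to\bP^1$. The pairs $(L,R)$ with $R\in|L^2|$ form a covering space of a Zariski open subset of $T^{(4)}$, pulled back from the squaring map $\Pic^2(T)\to\Pic^4(T)$. The fundamental group of this open set maps onto that of $\Pic^4(T)$, so the covering space is connected. Thus the space of towers is smooth and connected.
\end{proof}

\begin{theorem}\label{dimension}
The locus $\cP_g(\cT_g)$ is irreducible. Its dimension is $2g-1$ for $g\ge6$ and $7$ for $g=5$.
\end{theorem}

\begin{proof}
Irreducibility follows from Proposition~\ref{trigonal}. Consider the two maps on $\cH_g$ given by $f\mapsto P$ and by
\[
v:f\longmapsto\bigl(E,P(\tT,T)\bigr).
\]
An abelian variety has only countably many abelian subvarieties, isogenous varieties and polarizations. So each of the two maps takes countably many values on a fibre of the other, and is constant on its irreducible components. Hence the two images have the same dimension, and we compute that of $v$.

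Suppose that $h\ge3$. Then $T$ is not hyperelliptic, since it is a triple cover of $\bP^1$. The pairs $(L,R)$ depend on $4$ parameters. Those with $L$ effective depend on at most $3$, because $\dim|L^2|\le1$ unless $h=3$ and $L^2=\omega_T$. So in general $h^0(L)=0$, and $\omega_T\otimes L$ is very ample of degree $2h$. A very ample line bundle of degree $2h$ on a non-hyperelliptic curve of genus $h$ is normally generated \cite[Theorem~1]{GL}. Thus \eqref{codiff} is onto, and $\cP_{h,4}$ is an immersion at $(T,L,R)$. If $h\ge4$, then $T$ has at most two pencils of degree $3$. Therefore $v$ is generically finite for $g\ge7$.

Now let $h\in\{2,3\}$, so that $\cH_g$ dominates $\cR_{h,4}$. For $h=3$, the image of $\cP_{3,4}$ has dimension $10$ by the above. For $h=2$ and $L\ne\omega_T$, the image of $T$ under $|\omega_T\otimes L|$ is not a conic. So \eqref{codiff} is injective, and the image of $\cP_{2,4}$ has dimension $6$.

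In both cases the base-point-free pencils of degree $3$ on $T$ form an irreducible family of positive dimension. We claim that, for general $R=p_1+\dots+p_4$, the curve $E$ varies with the pencil. It suffices to find one $R$ for which the cross-ratio of the images of the $p_j$ is not constant. Take $p_1\ne p_2$ in a fibre of one pencil, and take $p_3,p_4$ general. The cross-ratio is degenerate for this pencil, but not for a general one. This proves the claim. The image of $v$ therefore has dimension $11$ for $g=6$ and $7$ for $g=5$.
\end{proof}

\subsection{The two families are different}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{axis}, the case $d=1$ and Proposition~\ref{dense}, the locus is the union of the two families, and the orders are as stated. Theorem~\ref{dimension} shows that the second family is irreducible and has the larger dimension. It is contained in the closed set $\cN_{g-1}$. By Lemma~\ref{hyp}, the first family does not meet $\cN_{g-1}$ if $g\ge6$. For $g=5$, it meets $\cN_4$ only where $C_2$ is bielliptic, which is a proper subset.
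\end{proof}

\begin{rem}
For $g=5$ and $g=6$, a comparison of dimensions shows that $\cP_g(\cT_g)$ is dense in $\cN_{g-1}$. The last two families of \cite{ALN} also lie in $\cN_{g-1}$. Since $\cN_4$ is irreducible of dimension $7$, for $g=5$ they cannot both have dimension $7$ and have different closures, as is stated there. Our proofs do not use the results of \cite{ALN}.
\end{rem}

\section{The groups acting on Prym varieties with smooth quotient}\label{list}

We first bound the possible groups, separating hyperelliptic curves, bielliptic curves and all others. We then construct the examples. In Subsections~\ref{sub:hyp}--\ref{sub:other} we assume that $G\ne1$ and that $P/G$ is smooth. In particular $G$ is generated by pseudoreflections, by the Chevalley--Shephard--Todd theorem.

\subsection{Hyperelliptic curves}\label{sub:hyp}
By Lemma~\ref{hyp}, $G=G_1\times G_2$, where $G_j$ acts on $JC_j$ with smooth quotient, and $G_j$ is trivial if $g(C_j)\ge4$. By \eqref{rank}, a nontrivial $G_j$ has type $\sA_1$ in genus $2$, and type $\sA_1$, $\sA_2$ or $\sQ$ in genus $3$.

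Type $\sQ$ is impossible. Indeed, $G_j$ would fix a curve pointwise, so it would not contain $-1$. By Torelli's theorem it would then embed in $\operatorname{PGL}_2$. But $G(4,2,2)$ is nonabelian with centre of order $4$, and no finite subgroup of $\operatorname{PGL}_2$ has this property.

If $G$ acts nontrivially on an elliptic factor, we are in case (2) of Theorem~\ref{groups}. Otherwise the type is $\sA_1$ or $\sA_2$, or else both $G_j$ are nontrivial. The latter gives $\sA_1^2$ for $g=5$, a subtype of $\sA_1\sA_2$ for $g=6$, or a subtype of $\sA_2^2$ for $g=7$. All of these are allowed by the table. We note that $\sA_3$ never occurs when $C$ is hyperelliptic.

\medskip
If $C$ is not hyperelliptic, then $P$ has no elliptic curve of degree $1$. So $G$ acts with a type, on a subvariety $Y$, by Proposition~\ref{types}. For $g=5$, inequality \eqref{rank} leaves only
\[
\sA_1,\ \sA_1^2,\ \sA_2,\ \sA_1\sA_2,\ \sA_3,\ \sQ.
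\]
For $g=6$ it leaves these and $\sA_4$, $\sA_1\sQ$, $\sA_2\sQ$. These are the first two rows of the table, so it remains to treat $g\ge7$.

\subsection{Bielliptic curves}\label{sub:biell}
We recall a construction studied in \cite{Deb,Nar}. Let $F$ be an elliptic curve. Let $C_1,C_2\to F$ be double covers with disjoint branch loci, of cardinalities $2t_1,2t_2>0$. On $\tC=C_1\times_FC_2$ the product $\iota$ of the two involutions has no fixed points, and $C=\tC/\iota$ is bielliptic of genus $g=t_1+t_2+1$.

Since $\tC\to C_j$ is ramified, $JC_j$ embeds in $J\tC$. The variety $P_j=P(C_j,F)$, of dimension $t_j$, lies in $P$, and $\Xi$ agrees on it with the polarization induced by $JC_j$. The subvarieties $P_1$ and $P_2$ are complementary in $P$, and
\begin{equation}\label{glue}
P_1\cap P_2=K(P_1)=K(P_2)=F[2].
\end{equation}

\begin{lemma}\label{biell}
Let $C$ be bielliptic with $g\ge6$, and suppose that $P$ has a root. Then $\tC\to C$ is given by this construction, and every root lies in $P_1$ or $P_2$. If $P_j$ contains a root, then $t_j\le4$. If it contains distinct roots $E,E'$, then $t_j\le4-a(E,E')$.
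\end{lemma}

\begin{proof}
Let $C\to F$ be the bielliptic map and let $E$ be any root. Then $f_E$ factors through a double cover $F\to\bP^1$. The normalization $D$ of $F\times_{\bP^1}E$ is a double cover of $F$, dominated by $\tC$, on which $\iota$ acts nontrivially. So $\tC\to F$ is a Klein cover with intermediate curves $C,C_1,C_2$, and $D=C_j$ for some $j$. The branch loci of $C_1$ and $C_2$ are disjoint because $\iota$ has no fixed points.

The cover $D\to F$ is branched only over $B$, so $t_j\le4$. The other index is then $g-1-t_j>0$. Also $t_j>0$, since otherwise $\phi$ would factor through an isogeny $D\to E$ of degree $2$. As $\phi$ factors through $C_j$, we have $E\subset P_j$. Finally, distinct roots in $P_j$ give double covers $C_j\to E$ and $C_j\to E'$ whose product is birational onto its image. Now apply \eqref{adj} with $m=2$.
\end{proof}

Any two roots of a block are joined by a chain of non-orthogonal roots. So each block lies in $P_1$ or $P_2$, and $Y=Y_1\times Y_2$ with $Y_j\subset P_j$. Suppose that $Y_j\neq0$.

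If $t_j=4$, the roots in $P_j$ are mutually orthogonal, and \eqref{rank} applied in $JC_j$ shows that $Y_j$ has at most two blocks. Let $t_j\le3$. If $Y_j=P_j$, then $|K(Y_j)|=4$, so $Y_j$ is $\sA_1$ or $\sQ$. Otherwise $\dim Y_j<t_j$. Since $\sQ$ has roots with $a=2$, it requires $t_j\le2$. This leaves the following possibilities:
\[
\begin{array}{c|c|c|c|c}
t_j&1&2&3&4\\ \hline
Y_j&\sA_1&\sA_1,\ \sQ&\sA_1,\ \sA_1^2,\ \sA_2&\sA_1,\ \sA_1^2
\end{array}
\]
If only one $Y_j$ is nonzero, its type is allowed in every row of the table. If both are nonzero and $g\ge7$, then up to order there are four cases.
\begin{itemize}
\item $(t_1,t_2)=(4,4)$ and $g=9$. The type is a subtype of $\sA_1^4$.
\item $(3,4)$ and $g=8$. As \eqref{rank} excludes $\sA_1^4$, it is a subtype of $\sA_1^2\sA_2$.
\item $(3,3)$ and $g=7$. Likewise, it is $\sA_2^2$ or a subtype of $\sA_1^2\sA_2$.
\item $(2,4)$ and $g=7$. As \eqref{rank} excludes $\sA_1^2\sQ$, it is $\sA_1^2$, $\sA_1^3$ or $\sA_1\sQ$.
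\end{itemize}
Since $\sA_1^2\sA_2$ is a subtype of $\sA_2\sA_3$, all of these are allowed by the table.

\subsection{The remaining curves}\label{sub:other}
Part (4) of the next lemma is classical; we include a proof.

\begin{lemma}\label{other}
Let $C$ be neither hyperelliptic nor bielliptic.
\begin{enumerate}
\item Distinct roots that define the same pencil on $C$ are orthogonal.
\item If roots $E,E'$ define different pencils, then $g\le9-2a(E,E')$.
\item If three distinct roots define the same pencil, then $g\le9$.
\item If $g=7$, then $C$ has at most three base-point-free pencils of degree $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two roots are distinct double covers of the same $\bP^1$. So $\phi$ and $\phi'$ factor through a Klein cover of $\bP^1$, on which the differentials of $E$ and $E'$ belong to different characters.

(2) Two different base-point-free pencils of degree $4$ map $C$ birationally into $\bP^1\times\bP^1$. Otherwise $C$ would be a double cover of a curve of bidegree $(2,2)$, hence hyperelliptic or bielliptic. It follows that $(\phi,\phi')$ is birational onto its image. By \eqref{adj} and Proposition~\ref{maps}, $2g-2\le16-4a(E,E')$.

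(3) We get three quadratic extensions of $\bC(\bP^1)$ inside $\bC(\tC)$, and $\iota$ is nontrivial on each of them. So they are not the three quadratic subfields of one Klein extension, and they generate $\bC(\tC)$. Thus $\tC$ is a $(\bZ/2\bZ)^3$-cover of $\bP^1$ with at most $12$ branch points. The Riemann--Hurwitz formula gives $4g-4\le32$.

(4) Let $L_1,L_2,L_3$ be distinct such pencils and put $M=L_1\otimes L_2$. By Clifford's theorem, $h^0(M)\le4$. As in (2), $|M|$ therefore maps $C$ birationally to a curve of degree $8$ on a smooth quadric in $\bP^3$, whose rulings cut out $L_1$ and $L_2$. For degree reasons this curve lies on no other quadric.

Let $s_0,s_1$ be a basis of $H^0(L_3)$. If $M\otimes L_3^{-1}$ had independent sections $r_0,r_1$, the relation $(s_0r_0)(s_1r_1)=(s_0r_1)(s_1r_0)$ would define this quadric. Then a ruling would cut out $L_3$, which is false. So $h^0(M\otimes L_3^{-1})\le1$, and the base-point-free pencil trick gives $h^0(M\otimes L_3)\ge7$. As the degree is $12$, we get $M\otimes L_3=\omega_C$. Hence $L_1$ and $L_2$ determine $L_3$.
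\end{proof}

If $g\ge10$, parts (1)--(3) show that $P$ has at most two roots and that they are orthogonal. So the type is $\sA_1$ or $\sA_1^2$. If $g=8$ or $9$, all roots are still mutually orthogonal. So the type is $\sA_1^k$, with $2k\le g-1$ by \eqref{rank}.

Let $g=7$. Parts (1) and (2) exclude $\sQ$. The block $\sA_4$ has ten roots, no three of them mutually orthogonal, so it would give at least five pencils. By part (4), $\sA_k$ is therefore excluded for $k\ge4$. The products of $\sA_1,\sA_2,\sA_3$ that satisfy \eqref{rank} are $\sA_2^2$ and the subtypes of $\sA_2\sA_3$.

This proves the ``only if'' part of Theorem~\ref{groups}. The ``if'' part follows from the classification recalled in Subsection~\ref{smooth}.

\subsection{Examples}
Let $F$ be an elliptic curve, $\wp$ its Weierstrass function and $c\in F$ a general point. For $b\in F$ put
\[
h_b(p)=\wp(p-b)-\wp(c).
\]
This function has simple zeros at $b\pm c$ and a double pole at $b$. Fix $\tau\in F$ of order $3$. If an involution $s$ of a curve $D$ of genus at least $2$ has elliptic quotient, then $D/s$ is a root of $JD$, with reflection $-s^*$.

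\begin{lemma}\label{blocks}
Every elliptic curve $F$ has double covers $D\to F$ with $2t$ branch points and the following properties.
\begin{enumerate}
\item For $t=1$, $P(D,F)$ is a block $\sA_1$.
\item For $t=2$, $P(D,F)$ is a block $\sQ$.
\item For $t=3$, $P(D,F)$ contains a block $\sA_2$.
\item For $t=4$, $P(D,F)$ contains $E_1\times E_2$ of type $\sA_1^2$, with $E_1\cap F=0$ and $(E_1\times E_2)\cap F$ of order $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any such cover works, since $K(P(D,F))=F[2]$.

(2) Write $F$ as $w^2=q(x,y)=x^4+\lambda x^2y^2+y^4$, with $\lambda\ne\pm2$. Let $D$ be the plane quartic $z^4=q(x,y)$. The group $G(4,2,2)$ acts on $(x,y)$ and preserves $q$. Each of its six reflections $s$ has four fixed points on $D$, so $D/s$ is a root.

Identify $H^0(\omega_D)$ with $\langle x,y,z\rangle$ by residues. Then $-s^*$ acts as $s$, and the cotangent space of $P(D,F)$ is $\langle x,y\rangle$. So the six roots lie in $P(D,F)$ and their reflections generate $G(4,2,2)$. This group contains the scalar $i$, so each root is $\bC/\bZ[i]$.

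Take two roots with $a=2$. The sum map $E\times E'\to P(D,F)$ pulls the polarization back to one with $\chi=4-2=\chi(P(D,F))$, so it is an isomorphism. Thus the period lattice has a $\bZ[i]$-basis with Gram matrix $\left(\begin{smallmatrix}2&1+i\\1-i&2\end{smallmatrix}\right)$, as $\Lambda$ does.

(3) Let $D$ be given by $w^2=h_0h_\tau h_{2\tau}$. The right side is invariant under $p\mapsto p+\tau$ and $p\mapsto-p$, so $S_3$ acts on $D$ fixing $w$. The involution $(p,w)\mapsto(-p,w)$ fixes the six points over the points of order $2$. It exchanges the two points over $0$, where $w$ has simple poles. As $g(D)=4$, its quotient is elliptic. This root lies in $P(D,F)$, because the involution acts as $-1$ on $H^0(\omega_F)$. The same holds for the conjugate involutions, and Lemma~\ref{chain} applies.

(4) The quotient of $F$ by $-1$ and a translation of order $2$ is $\bP^1$. This gives $\bC(F)=\bC(x,\sqrt{q_1},\sqrt{q_2})$ with quadratic polynomials $q_1,q_2$. Adjoin $\sqrt{q_0}$, for a general quadratic $q_0$, to obtain $D$ of genus $5$. Omitting $\sqrt{q_j}$ gives an elliptic quotient $E_j$, with $E_0=F$. These are three orthogonal roots of $JD$.

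The complement of their sum is the image of $JH$, where $H$ is the genus $2$ curve $y^2=q_0q_1q_2$. Since $D\to H$ is an \'etale Klein cover, this image has $\chi=16/4=4$. So the kernel of $E_0\times E_1\times E_2\to JD$ has order $8/4=2$.

Let $\alpha_j$ be a zero of $q_j$. On $E_0$ the function $(x-\alpha_1)/(x-\alpha_2)$ has even divisor and is not a square, so it defines a point $\kappa_0\in E_0$ of order $2$. Define $\kappa_1,\kappa_2$ by permuting the indices cyclically. The three functions have product $1$, so $(\kappa_0,\kappa_1,\kappa_2)$ generates the kernel. All the claims follow.
\end{proof}

\subsubsection*{Bielliptic examples}
Take two double covers of $F$, and compose the second with a general translation to make the branch loci disjoint. Apply the construction of Subsection~\ref{sub:biell}. If $Y_j\subset P_j$ are products of blocks with $Y_1\cap Y_2=0$, then $P$ contains the polarized product $Y_1\times Y_2$. By \eqref{glue} and orthogonality,
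\[
Y_1\cap Y_2\subset F[2]\cap K(Y_1)\cap K(Y_2).
\]
In particular the intersection is trivial if one of the $Y_j$ is $\sA_2$. Lemma~\ref{blocks} now gives the following types.
\begin{itemize}
\item $\sQ$ and $\sA_2$ for all $g\ge5$, and $\sA_1^2$ for all $g\ge6$. Take $t_1=2,3,4$ respectively, any second cover with $t_2=g-1-t_1$, and $Y_2=0$.
\item $\sA_1\sA_2$, $\sA_2\sQ$, $\sA_2^2$ and $\sA_1^2\sA_2$ for $g=5,6,7,8$ respectively. Take $t_1=3$ and $t_2=1,2,3,4$.
\item $\sA_1\sQ$ for $g=7$. Take $(t_1,t_2)=(2,4)$ and $Y_2=E_1$.
\item $\sA_1^4$ for $g=9$. Let $F$ have an automorphism of order $3$ fixing $0$. Use the cover in Lemma~\ref{blocks}(4) and its composite with this automorphism. Then $Y_1\cap F[2]$ and $Y_2\cap F[2]$ are different subgroups of order $2$.
\end{itemize}

\subsubsection*{Type $\sA_4$ in genus $6$}
Let $V$ be the Fermat cubic threefold. Its intermediate Jacobian $JV$ is indecomposable, and it is the Prym variety of an \'etale double cover of a smooth plane quintic \cite{CG,Bea}. By the residue description, $S_5$ acts on $H^{2,1}(V)$ by the permutation representation twisted by the sign. So $-s^*$ is a pseudoreflection for every transposition $s$. These are Eckardt involutions, as in \cite{ALN}. Their axes are roots because $JV$ is indecomposable. Now apply Lemma~\ref{chain} to $(12),(23),(34),(45)$.

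\subsubsection*{Type $\sA_3$ in genus $5$ and type $\sA_2\sA_3$ in genus $7$}
Let $(b_1,b_2,b_3)$ be $(0,2c,4c)$ or $(0,\tau,2\tau)$. Let $\tC\to F$ be the $(\bZ/2\bZ)^3$-cover given by $w_k^2=h_{b_k}$, and let $\iota$ change the sign of all three $w_k$. No point is a zero of all three functions, so $\iota$ has no fixed points. There are $4$ or $6$ branch points, so $g=5$ or $7$ respectively. All seven intermediate double covers of $F$ are ramified, so $JF$ embeds in $J\tC$.

The three genus $2$ covers $w_k^2=h_{b_k}$ are translates of one another, which identifies their Prym varieties with one elliptic curve $E$. Pulling back to $\tC$ gives maps $u_k:E\to P$ with orthogonal images, and $u_k^*\Xi$ has degree $4$. Translations act trivially on $JF$, so on $E[2]=F[2]$ each $u_k$ is the embedding $F[2]\hookrightarrow J\tC$. The kernel of $u_k$ is $2$-torsion, since $u_k$ is pullback along a Klein cover. Hence $u_k$ is injective.

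Suppose that $\sum u_k(x_k)=0$. Changing the signs of two of the $w_k$ and adding shows that each $x_k$ is $2$-torsion. So the kernel of $\sum u_k:E^3\to P$ is
\[
\{x\in E[2]^3:x_1+x_2+x_3=0\}.
\]
The image is therefore $E\otimes\frac12M$, where $M=\{n\in\bZ^3:\sum n_k\text{ is even}\}$, polarized by four times the standard form. Since $M$ is the root lattice $A_3$, the image is a block $\sA_3$. By Subsection~\ref{sub:hyp}, $C$ is not hyperelliptic.

Now take $g=7$. The function $w=w_1w_2w_3$ defines an \'etale Klein cover $\nu:\tC\to D$ of the curve in the proof of Lemma~\ref{blocks}(3). Let $Y'=E'\otimes A_2$ be the block found there. Then $Y'=(1-\gamma)JD$, where $\gamma\in S_3$ has order $3$.

The group $N=\ker\nu^*$ has order $4$. Its nonzero elements correspond to the three functions $h_{b_k}$, and $S_3$ permutes them in the natural way. Thus
\[
N=(1-\gamma)N\subset Y'[2]=E'[2]\otimes A_2.
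\]
The $S_3$-module $A_2/2A_2$ is absolutely irreducible, so $N=\langle\kappa\rangle\otimes A_2$ for some $\kappa\in E'$ of order $2$. Hence $\nu^*Y'=(E'/\kappa)\otimes A_2\subset P$.

The pullback of $\Xi$ to $Y'$ is twice the block polarization, and so is the pullback of the block polarization of $(E'/\kappa)\otimes A_2$. So $\nu^*Y'$ is a block $\sA_2$. It is orthogonal to the block $\sA_3$, since it belongs to a different character of $(\bZ/2\bZ)^3$. The two blocks meet trivially, because their groups $K$ have coprime orders. This gives type $\sA_2\sA_3$.

\subsubsection*{Hyperelliptic examples}
Every product $E\times JC_2$ with $C_2$ hyperelliptic of genus $g-2$ is a Prym variety, so every $\mu_m$ occurs. For $g=5$, let $C_2$ be $y^2=x^7+x$. The automorphisms $(x,y)\mapsto(1/x,y/x^4)$ and $(x,y)\mapsto(\zeta_3x,\zeta_3^2y)$ generate $S_3$. The first has four fixed points, so its quotient is elliptic. By Lemma~\ref{chain}, $JC_2$ contains a block $\sA_2$, hence also a block $\sA_1$.

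We have now realized every entry of the table, hence every subtype, and every group in case (2). This completes the proof of Theorem~\ref{groups}.\qed

\begin{thebibliography}{ALAQ22}

\bibitem[Acc94]{Acc} R.~D.~M. Accola, \emph{Topics in the theory of Riemann surfaces}, Lecture Notes in Math. 1595, Springer, 1994.

\bibitem[ALA20]{ALA20} R. Auffarth and G. Lucchini Arteche, Smooth quotients of abelian varieties by finite groups, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 21 (2020), 673--694.

\bibitem[ALA22]{ALA22} R. Auffarth and G. Lucchini Arteche, Smooth quotients of principally polarized abelian varieties, \emph{Mosc. Math. J.} 22 (2022), 225--237.

\bibitem[ALAQ22]{ALAQ} R. Auffarth, G. Lucchini Arteche and P. Quezada, Smooth quotients of abelian surfaces by finite groups that fix the origin, \emph{Cubo} 24 (2022), 37--51.

\bibitem[ALN24]{ALN} R. Auffarth, M. Lahoz and J.~C. Naranjo, Pseudoreflections on Prym varieties, arXiv:2412.04940.

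\bibitem[Bea77]{Bea} A. Beauville, Vari\'et\'es de Prym et jacobiennes interm\'ediaires, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 10 (1977), 309--391.

\bibitem[BL04]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

\bibitem[BO26]{BO} P. Bor\'owka and A. Ortega, Klein coverings over hyperelliptic genus 3 curves, arXiv:2602.18969.

\bibitem[CG72]{CG} C.~H. Clemens and P.~A. Griffiths, The intermediate Jacobian of the cubic threefold, \emph{Ann. of Math. (2)} 95 (1972), 281--356.

\bibitem[Deb88]{Deb} O. Debarre, Sur les vari\'et\'es ab\'eliennes dont le diviseur theta est singulier en codimension 3, \emph{Duke Math. J.} 57 (1988), 221--273.

\bibitem[Don92]{Don} R. Donagi, The fibers of the Prym map, in \emph{Curves, Jacobians, and abelian varieties}, Contemp. Math. 136, Amer. Math. Soc., 1992, 55--125.

\bibitem[GL86]{GL} M. Green and R. Lazarsfeld, On the projective normality of complete linear series on an algebraic curve, \emph{Invent. Math.} 83 (1986), 73--90.

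\bibitem[Kan05]{Kan} V. Kanev, Hurwitz spaces of Galois coverings of $\bP^1$ with Galois groups Weyl groups, arXiv:math/0508134.

\bibitem[LO11]{LO11} H. Lange and A. Ortega, Prym varieties of cyclic coverings, \emph{Geom. Dedicata} 150 (2011), 391--403.

\bibitem[LO19]{LO19} H. Lange and A. Ortega, The trigonal construction in the ramified case, arXiv:1902.00251.

\bibitem[Mum74]{Mum} D. Mumford, Prym varieties I, in \emph{Contributions to analysis}, Academic Press, 1974, 325--350.

\bibitem[Nar92]{Nar} J.~C. Naranjo, Prym varieties of bi-elliptic curves, \emph{J. Reine Angew. Math.} 424 (1992), 47--106.

\bibitem[Sha26]{Sha} A. Shatsila, A note on smooth quotients of Prym varieties, arXiv:2608.18000.

\end{thebibliography}
\end{document}
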